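\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand\kbar{{\overline{k}}}
\newcommand\bP{\mathbb{P}}
\newcommand\bG{\mathbb{G}}
\newcommand\bbQ{\mathbb{Q}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\rA{\mathbf{A}}
\newcommand\rD{\mathbf{D}}
\newcommand\rE{\mathbf{E}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Cl{Cl}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Eff{Eff}
\DeclareMathOperator\Nef{Nef}
\DeclareMathOperator\Mov{Mov}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\rk{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
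\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{ttt}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{A closed formula for the factor alpha of del Pezzo varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Peyre's constant, del Pezzo variety, effective cone, parabolic root system}

\begin{abstract}
We prove a closed formula for the factor $\alpha(X)$ in Peyre's constant. It holds for del Pezzo varieties $X$ of every dimension and degree, with arbitrary canonical singularities and arbitrary Galois action. In dimension two, it replaces the machine computation of Derenthal, Elsenhans and Jahnel by a sum over subdiagrams of the extended Dynkin diagram of $\rE_8$.
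\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano variety with canonical singularities over a number field $k$, and suppose that its rational points are Zariski dense. According to Manin's conjecture \cite{FMT}, the number of points of anticanonical height at most $B$ outside a suitable thin set should be asymptotic to $cB(\log B)^{\varrho-1}$. Peyre \cite{Pe} and, for singular varieties, Batyrev and Tschinkel \cite{BT} proposed that $c$ is the product of a Tamagawa number, the order of a cohomology group, and a rational number $\alpha(X)$ that measures the dual of an effective cone.

The subject of this note is $\alpha(X)$ for del Pezzo varieties. From now on, $k$ is any field of characteristic zero. A \emph{del Pezzo variety} is a geometrically integral normal projective $k$-variety $X$ of dimension $n\ge2$ with canonical singularities such that $-K_X\sim(n-1)A$ for an ample Cartier divisor $A$. Its degree is $d=A^n$. For $n=2$, these are the del Pezzo surfaces with at most $\mathbf{ADE}$ singularities.

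\begin{definition}\label{def:alpha}
Let $X'\to X$ be a projective crepant birational morphism with $X'$ terminal. Let $P=\Cl(X'_\kbar)^{\Gal(\kbar/k)}$, let $\varrho$ be its rank, and let $\Lambda\subset P_\bbR$ be the cone generated by its effective classes. Then
\[
\alpha(X)=\varrho\cdot\vol\{y\in\Lambda^\vee\mid\langle y,-K_{X'}\rangle\le1\}
=\frac1{(\varrho-1)!}\int_{\Lambda^\vee}\exp(-\langle y,-K_{X'}\rangle)\,dy,
\]
where $\Hom(P,\bbZ)$ has covolume $1$.
\end{definition}

\noindent
Such an $X'$ exists and is unique up to isomorphism in codimension one \cite[Section~1.4]{Ko}. If $X$ has a projective crepant resolution with a rational point, then $P$ is the Picard group of this resolution.

For split smooth surfaces, Derenthal \cite{De1} obtained $\alpha$ from a recursion. Derenthal, Joyce and Teitler \cite{DJT} treated non-split surfaces of degree at least $5$ and reduced singular surfaces to smooth ones. The remaining surfaces were settled by Derenthal, Elsenhans and Jahnel \cite{DEJ}. They showed that $\alpha$ does not change if the Galois group is enlarged without lowering $\varrho$. This leaves $14$, $17$, $32$ and $41$ polytopes for $d=4,3,2,1$, whose volumes they found by computer. In higher dimension, Prokhorov \cite{Pr} and Kuznetsov and Prokhorov \cite{KP} described the class groups of terminal del Pezzo varieties over $\kbar$, and \cite[Section~6]{KP} gives generators of their effective and movable cones. Values of $\alpha$ have been worked out for individual varieties, for example in \cite{De2}, but we know of no general formula.

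Our first step is a formula for smooth surfaces $S$ (Theorem~\ref{thm:lattice}). Let $\Phi$ be the set of roots orthogonal to all Galois-invariant classes. Then
\begin{equation}\label{eq:surface}
\alpha(S)=\frac{\nu(\Phi)\det(\Phi)}{(\varrho-1)!}\sum_{J\sim\Phi}\ \prod_{i\in I\setminus J}\frac1{m_i}.
\end{equation}
Here, $I$ is a set of $10-d$ vertices of the extended Dynkin diagram of $\rE_8$, the $m_i$ are their marks, and $J$ runs through the subdiagrams conjugate to $\Phi$. Further, $\det(\Phi)$ is the Cartan determinant and $\nu(\Phi)$ is the index of the Weyl group of $\Phi$ in its normalizer.

Our main result, Theorem~\ref{thm:main}, extends \eqref{eq:surface} to every del Pezzo variety. We compare $X$ with its generic linear surface section $S$. In general, $\Lambda^\vee$ is larger than the invariant part of the nef cone of $S$. We show that the excess is accounted for by Zariski chambers whose negative part consists of lines that are moved by monodromy. Each of them contributes one more sum of the shape \eqref{eq:surface}.

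Explicit values are collected in Tables~\ref{tab:surfaces} and~\ref{tab:split}. In \cite[Remarks~4.6]{DEJ}, it is left open how to find the value that belongs to a given surface of degree $1$ or $2$. Theorem~\ref{thm:lowdegree} shows that it suffices to know the rank and discriminant of the Picard lattice and whether there is a rational line.

\section{Del Pezzo surfaces}\label{sec:surfaces}

We refer to \cite[Chapter~8]{Do} and \cite[Section~3]{DJT} for the facts on surfaces used here. A \emph{del Pezzo lattice} of degree $d$ is the Picard lattice $L$ of a smooth del Pezzo surface of degree $d$ over an algebraically closed field, together with the anticanonical class $A$. It is unimodular of rank $10-d$. The nef cone $\cN$ and its dual, the effective cone $\cE$, depend only on $(L,A)$. A \emph{$(-1)$-class} is an $e\in L$ with $e^2=-1$ and $A\cdot e=1$. The classes $\beta$ with $\beta^2=-2$ and $A\cdot\beta=0$ form a root system $R$. Its Weyl group $W$ is the group of all isometries of $L$ fixing $A$, and it preserves $\cN$ and $\cE$.

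If $L$ is odd, let $h,e_1,\dots,e_r$ be the basis given by a blow-up of $\bP^2$ in $r=9-d$ points. Put $e_i=0$ for $i>r$, let $I=\{0,\dots,r\}$, and define
\[
\beta_0=h-e_1-e_2-e_3,\qquad \beta_i=e_i-e_{i+1}\quad(1\le i\le r).
\]
This is a basis of $L$. The dual basis $(\omega_i)_{i\in I}$ is given by
\[
\omega_0=h,\quad\omega_1=h-e_1,\quad\omega_2=2h-e_1-e_2,\quad\omega_i=3h-e_1-\dots-e_i\quad(i\ge3).
\]
The only even lattice is that of $\bP^1\times\bP^1$, with rulings $f_1,f_2$. Here, we take $I=\{1,2\}$, $\beta_1=f_1-f_2$ and $\beta_2=f_2$, so that $\omega_1=f_2$ and $\omega_2=f_1+f_2$. In all cases, $A\cdot\omega_i=m_i$, where
\[
(m_0,\dots,m_8)=(3,2,4,6,5,4,3,2,1).
\]
These are the marks of the extended diagram of $\rE_8$, drawn as the chain $1,2,\dots,8$ with the vertex $0$ joined to $3$.

Let $\Delta=\{i\in I\mid\beta_i\in R\}$. For $d\le6$, this is $\{0,\dots,r-1\}$. The $\beta_i$ with $i\in\Delta$ are simple roots for $R$. The other $\beta_i$ are effective, and all $\omega_i$ are nef. Hence
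\begin{equation}\label{eq:chamber}
\{y\in\cN\mid y\cdot\beta_i\ge0\text{ for all }i\in\Delta\}=\sum_{i\in I}\bbR_{\ge0}\,\omega_i.
\end{equation}
This fundamental domain is classical, see \cite{Ha}. A related decomposition of $\cN$ is used to count curves on split surfaces in \cite{BFG}.

For $J\subseteq\Delta$, let $R_J$ be the root system with simple roots $(\beta_j)_{j\in J}$. We write $J\sim\Phi$ if $\Phi=wR_J$ for some $w\in W$, and then call $\Phi$ \emph{parabolic}. Let $\det(\Phi)$ be the determinant of its Cartan matrix, and let $\nu(\Phi)$ be the index of its Weyl group $W(\Phi)$ in $\{w\in W\mid w\Phi=\Phi\}$. We define
\begin{equation}\label{eq:a}
a(L,\Phi)=\nu(\Phi)\det(\Phi)\sum_{\substack{J\subseteq\Delta\\ J\sim\Phi}}\ \prod_{i\in I\setminus J}\frac1{m_i}.
\end{equation}
In particular, $a(L,\emptyset)=\#W/\prod_{i\in I}m_i$.

For a subgroup $G\subseteq W$, the intersection form is non-degenerate on $U=L_\bbR^G$. We use it to identify $U$ with its dual, and we normalize the measure on $U$ so that the dual lattice of $L^G$ has covolume $1$.

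\begin{theorem}\label{thm:lattice}
Let $G\subseteq W$ be a subgroup, and let $\Phi$ be the set of roots orthogonal to $U=L^G_\bbR$. Then $\Phi$ is parabolic, $U=\Phi^\perp$, the discriminant of $L^G$ is $\pm\det(\Phi)$, and
\[
\int_{U\cap\cN}\exp(-A\cdot y)\,dy=a(L,\Phi).
\]
\end{theorem}

\begin{proof}
Every $y\in L_\bbR$ can be written as $wy^+$ with $w\in W$ and a unique $y^+$ such that $y^+\cdot\beta_j\ge0$ for all $j\in\Delta$. If $J=\{j\in\Delta\mid y^+\cdot\beta_j=0\}$, then $y^+$ has stabilizer $W(R_J)$, and $R_J$ is the set of roots orthogonal to it \cite[Section~1.12]{Hu}. Thus $y$ determines the pair $(J,wW(R_J))$.

Let $y\in U$ be general, in the sense that no root outside $\Phi$ is orthogonal to it. Then $\Phi=wR_J$, and $G$ lies in the stabilizer $W(\Phi)$ of $y$. Therefore $\Phi^\perp\subseteq U$, and equality follows. The lattice $\bbZ\Phi$ is spanned by part of a basis of the unimodular lattice $L$. So its orthogonal complement $L^G$ has discriminant $\pm\det(\Phi)$. This means that $L^G$ has covolume $\det(\Phi)$.

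Consider the pairs $(J,wW(R_J))$ with $wR_J=\Phi$. There are $\nu(\Phi)$ of them for each $J\sim\Phi$. For each pair, $(w\omega_i)_{i\in I\setminus J}$ is a basis of $L^G$ and spans a cone in $U\cap\cN$. By \eqref{eq:chamber}, a general point of $U\cap\cN$ lies in exactly one of these cones. Since $A\cdot w\omega_i=m_i$, the integral over such a cone is $\det(\Phi)\prod_{i\in I\setminus J}m_i^{-1}$.
\end{proof}

\begin{remarks}
a) Let $G$ be the image of the Galois group for a smooth del Pezzo surface. Averaging over $G$ shows that $\Lambda^\vee=U\cap\cN$, so \eqref{eq:surface} follows. This argument works in any characteristic. It contains \cite[Theorem~2.2]{DEJ}, because nested groups with the same $\varrho$ have the same $\Phi$. The $\varrho$-maximal subgroups of \cite{DEJ} are the parabolic subgroups $W(\Phi)$.

b) Our measure is that of Peyre, which is also used in the algorithm and the tables of \cite{DEJ}. Giving $L^G$ itself covolume $1$, as in the wording of \cite[Definition~1.1]{DEJ}, would remove the factor $\det(\Phi)$.
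\end{remarks}

\begin{ttt}\label{skew}
A \emph{skew set} is a set $Z$ of pairwise orthogonal $(-1)$-classes, possibly empty. Blowing down $Z$ shows that $L_Z=L\cap Z^\perp$, with the class $A+\sum_{e\in Z}e$, is a del Pezzo lattice of degree $d+\#Z$. Its nef cone is $\cN\cap Z^\perp$ and its root system is $R\cap L_Z$. The Zariski decomposition writes every $y\in\cE$ uniquely as
\[
y=y_0+\sum_{e\in Z}t_ee,\qquad Z\text{ skew},\quad y_0\in\cN\cap Z^\perp,\quad t_e>0.
\]
Here, $Z$ is the set of all $(-1)$-classes $e$ with $y\cdot e<0$.
\end{ttt}

\begin{ttt}\label{weak}
Let $S$ be a weak del Pezzo surface over an algebraically closed field, that is, a smooth projective surface with $-K_S$ nef and big. Then $\Pic(S)$ is a del Pezzo lattice. Every irreducible curve of negative self-intersection is a $(-1)$-curve or a $(-2)$-curve. The $(-2)$-curves are the simple roots of a subsystem of $R$. We denote its Weyl group by $W'$ and put
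\[
\cC'=\{y\in L_\bbR\mid y\cdot\delta\ge0\text{ for all $(-2)$-curves }\delta\}.
\]
Then $\Nef(S)=\cN\cap\cC'$, and the $(-1)$-curves are the $(-1)$-classes in $\cC'$.
\end{ttt}

\section{Del Pezzo varieties}\label{sec:varieties}

Let $X$ be a del Pezzo variety. Then $h^0(X,A)=n+d-1$, and $|A|$ is base point free for $d\ge2$. For $d=1$, the base scheme is one reduced point $p$, at which $X$ is smooth. See \cite{Fu}, or the proof of \cite[Proposition~2.2]{KP}, which covers canonical singularities. We write $A$ also for its pull-backs. For $d\ge2$, references to $p$ are to be ignored.

Let $\bG$ be the Grassmannian of $(n-2)$-dimensional subspaces of $H^0(X,A)$, and let $\Omega$ be an algebraic closure of $k(\bG)$. The generic subspace cuts out a surface $S\subseteq X'_\Omega$. Since $X'$ is smooth in codimension two, $S$ lies in its smooth locus. It is smooth and irreducible by Bertini's theorems and the description of the base scheme. By adjunction, $-K_S=A|_S$, so $S$ is a weak del Pezzo surface of degree $d$. For $n=2$, it is just $X'_\kbar$.

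Put $L=\Pic(S)$. Let $G\subseteq W$ be the image of $\Gal(\Omega/k(\bG))$. The \emph{monodromy group} $M$ is the image of $\Gal(\Omega/\kbar(\bG))$, a normal subgroup of $G$. We write
\[
U=L_\bbR^G=\Phi^\perp,\qquad V=L^M_\bbR=\Xi^\perp
\]
with parabolic systems $\Xi\subseteq\Phi$, as in Theorem~\ref{thm:lattice}. Restriction of divisors to $S$ is a $\Gal(\kbar/k)$-equivariant map $\Cl(X'_\kbar)\to L^M$. Let $\cF\subset V$ be the convex cone generated by
\begin{equation}\label{eq:generators}
V\cap\Nef(S),\quad\text{the $(-1)$-curves in }V,\quad\text{the $M$-orbit sums of $(-2)$-curves}.
\end{equation}
If $M$ is trivial, for instance if $n=2$, then $\cF=\Eff(S)$.

For the rest of this section, let $n\ge3$ and work over $\kbar$. A \emph{model} is a projective crepant birational morphism $\pi\colon Y\to X$ with $Y$ terminal and $\bbQ$-factorial. It is an isomorphism over the smooth locus of $X$. All models are isomorphic to $X'$ in codimension one, so they have the same class group, effective cone and movable cone. Their generic surface section is always $S$, the minimal resolution of the generic surface section of $X$. The restriction maps agree, because a subset of codimension two meets $S$ in a finite set.

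We call a prime divisor on $Y$ \emph{deep} if its image in $X$ has codimension at least three. These are exactly the prime divisors that do not meet $S$. An example is the divisor over the vertex of the anticanonical cone over a del Pezzo surface.

A model is of Fano type, hence a Mori dream space \cite[Corollary~1.3.2]{BCHM}. By \cite[Proposition~1.11]{HK}, the closed convex cone $\Mov(Y)\subseteq\Eff(Y)$ is subdivided into the nef cones of finitely many small $\bbQ$-factorial modifications of $Y$. The facets of these cones correspond to elementary contractions. If the contraction is small, the nef cone of its flip lies on the other side of the facet. The remaining facets make up the boundary of $\Mov(Y)$. The next lemma is of a standard kind; compare \cite[Section~2]{KP}.

\begin{lemma}\label{lem:contractions}
Every small $\bbQ$-factorial modification of a model is a model. Let $f\colon Y\to Y_0$ be an elementary contraction of a model that is not small and contracts no curve of $S$. Then one of the following holds.
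\begin{itemize}
\item[i)] $f$ is a birational morphism over $X$ and contracts a deep divisor.
\item[ii)] The generic fibre of $f$ is $\bP^{n-2}$, with hyperplane class $A$, and $f$ induces an isomorphism $S\to(Y_0)_\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be any elementary contraction of a model. Suppose first that $A$ has degree zero on the contracted curves. Then $f$ is a birational morphism over $X$. If it is small, its flip is a flop over $X$ and thus a model. If it contracts a divisor that is not deep, then this divisor meets $S$. As $S$ is a union of fibres of $\pi$, it contains a curve contracted by $f$.

Otherwise, $A$ is $f$-ample. If some fibre has dimension at least $n-1$, then $f$ is not small and this fibre contains a curve of $S$. So assume that all fibres have dimension at most $n-2$.

Then $f$ is not birational. Indeed, suppose that it is, and take a fibre of dimension $s\ge1$. The intersection $T$ of $s-1$ general members of $|A|$ is terminal, has $-K_T=(n-s)A$, and meets this fibre in dimension one. Let $\Gamma$ be an integral curve in the intersection. We have $R^1f_*\omega_T=0$ by Grauert--Riemenschneider vanishing, and $R^2f_*$ of every coherent sheaf on $T$ vanishes at $f(\Gamma)$. Hence $H^1(\Gamma,\omega_T|_\Gamma)=0$. This contradicts Riemann--Roch, since $\deg\omega_T|_\Gamma\le-2$.

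So the general fibre $F$ of $f$ is a terminal variety with $1\le\dim F\le n-2$ and $-K_F=(n-1)A$. By Kawamata--Viehweg vanishing, $\chi(F,tA)$ is $1$ at $t=0$ and vanishes at $t=-1,\dots,-(n-2)$. It therefore equals $\binom{t+n-2}{n-2}$. As $A|_F$ is ample and base point free, it defines a finite birational morphism $F\to\bP^{n-2}$, which is an isomorphism. Thus $Y_0$ is a normal surface. For an ample divisor $H$ on it, $(f^*H)^2\cdot A^{n-2}=H^2$, so $S\to(Y_0)_\Omega$ is birational. If it contracts no curve, we are in case ii).

Finally, we have seen that every flip of a model is a model. Any two chambers of $\Mov(Y)$ are connected by flips, which gives the first assertion.
\end{proof}

\noindent
For terminal $X$, the first half of the following proposition is contained in \cite[Theorem~1.9]{KP}, and the second should be compared with \cite[Section~6]{KP}.

\begin{proposition}\label{prop:eff}
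Suppose that there is no deep divisor. Then restriction to $S$ is an isomorphism $\Cl(Y)\to L^M$, and it identifies $\Eff(Y)$ with $\cF$.
\end{proposition}

\begin{proof}
Let $\cS\subset Y\times\bG$ be the universal section, let $q\colon\cS\to\bG$ be the projection, and let $\cS_\eta$ be its generic fibre. Over $Y\setminus\{p\}$, the variety $\cS$ is a Grassmann bundle with fibres $\bG_y\subset\bG$. It is smooth along $\{p\}\times\bG$, which has codimension two. Hence
\[
\Cl(\cS)=\Cl(Y)\oplus q^*\Pic(\bG),
\]
and the prime divisors on $\cS$ that do not dominate $Y$ are the pull-backs of the prime divisors on $Y$.

A general line $\ell\subset\bG$ misses any given subset of codimension two and meets any given divisor in general points. It parametrizes a pencil of surfaces $\cS_t$ on a threefold section of $Y$. The base locus is a smooth curve $C$ of genus one. For $y\in C\setminus\{p\}$ we have $\ell\subseteq\bG_y$, and every nonzero effective divisor on $\bG_y$ meets $\ell$. This shows:
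\begin{itemize}
\item[$(*)$] If a prime divisor $\cD\subset\cS$ dominates $Y$, then $\cD\cap(C\times\ell)$ maps onto $C$.
\end{itemize}

\smallskip\noindent
\emph{Step 1: the class group.}
The locus in $X$ over which $\pi$ has fibres of dimension at least two has codimension at least four, as there is no deep divisor. So it misses a general threefold section. For $t\in\ell$, the surface $\cS_t$ contains $C$ as a smooth Cartier divisor of class $A$, and hence is smooth along $C$. A component disjoint from $C$ would be contracted to a point by $\pi$, which we have just excluded. Thus $\cS_t$ is irreducible and generically reduced for all $t\in\ell$. Consequently, the same holds for the geometric generic fibre of $q$ over any prime divisor $B\subset\bG$.

Let $\cD\subset\cS$ be a prime divisor that does not dominate $\bG$. Every prime divisor on $Y$ meets $S$, so $\cD$ dominates $Y$. By $(*)$, $q(\cD)$ meets $\ell$ and is therefore a divisor. It follows that the prime divisors not dominating $\bG$ are exactly the $q^*B$. This gives $\Cl(Y)\cong\Pic(\cS_\eta)$.

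By the Hochschild--Serre sequence, $\Pic(\cS_\eta)$ is a subgroup of $L^M$, and the quotient embeds into the kernel of $\Br\kbar(\bG)\to\Br\kbar(\cS)$. An element of this kernel has trivial residue along every $B$, because $q^*B$ is a prime divisor in whose function field $\kbar(B)$ is algebraically closed. By purity, it lies in $\Br(\bG)=0$; see \cite{CTS}. Hence $\Cl(Y)\cong L^M$, and we identify $\Cl(Y)_\bbR$ with $V$.

\smallskip\noindent
\emph{Step 2: $\Eff(Y)\subseteq\cF$.}
For a prime divisor $D\subset Y$, the restriction $D|_S$ is the sum of one Galois orbit of irreducible curves. If it is not nef, these are $(-2)$-curves or pairwise disjoint $(-1)$-curves. We must show that there is only one curve in the latter case. If $p\in D$, then all of them pass through $p$, and this is clear. Otherwise, $|A|$ defines a morphism on $D$. Its image has dimension $n-1$, since $A^{n-1}\cdot D>0$. Then $D|_S$ is irreducible by Bertini's theorem \cite[Th\'eor\`eme~6.10]{Jo}.

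\smallskip\noindent
\emph{Step 3: nef classes lift.}
The classes in $V$ that are ample on $S$ form a convex set that meets $\Mov(Y)$. If it met the boundary of $\Mov(Y)$, we would get a contraction as in Lemma~\ref{lem:contractions}. Case i) is excluded by hypothesis. In case ii), $\rk\Cl(Y)=\rk L+1$, contrary to Step~1. So this set lies in $\Mov(Y)$, and so does its closure $V\cap\Nef(S)$.

\smallskip\noindent
\emph{Step 4: negative curves lift.}
Each of the remaining generators in \eqref{eq:generators} is a prime divisor on $\cS_\eta$. It suffices to show that its closure $\cD\subset\cS$ does not dominate $Y$. For an orbit of $(-2)$-curves, this holds because they lie in the exceptional locus of $\pi$.

Now let $\cD$ come from an $M$-invariant $(-1)$-curve, and suppose that it dominates $Y$. By $(*)$, there is an irreducible curve $\Gamma\subseteq\cD\cap(C\times\ell)$ that maps onto $C$. For general $t\in\ell$, the $(-1)$-curve $\cD_t$ meets $C$ in one point. So if $\Gamma$ dominates $\ell$, it is birational to $\ell$. Otherwise, $\Gamma$ lies in a fibre $\cD_t$. The map $\cD\to\bG$ is flat outside codimension two, hence along $\ell$, so this fibre is a limit of rational curves and has rational components. In both cases $\Gamma$ is rational, which is impossible since $C$ has genus one.
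\end{proof}

\begin{proposition}\label{prop:deep}
Suppose that there is a deep divisor. Then $M$ is trivial, and there is a $\Gal(\kbar/k)$-equivariant isomorphism $\Cl(Y)\cong L\oplus\bbZ$ that takes $A$ to $(A,1)$ and $\Eff(Y)$ to $\cF\times\bbR_{\ge0}$.
\end{proposition}

\begin{proof}
Let $D_0$ be deep. For $m\gg0$, the members of $|mA|$ containing $\pi(D_0)$ have no further base points on $X$. The fixed part $N\ne0$ of their pull-back to $Y$ is supported on deep divisors, and $mA-N$ is movable.

For a general ample class $H$ on $Y$, the half-line $H-tN$, $t\ge0$, leaves $\Mov(Y)$ through the relative interior of a facet of the nef cone of some model. We rename this model $Y$. The associated contraction $f\colon Y\to Y_0$ is not small, and $N$ is positive on the contracted curves. None of them lies on $S$, as $(H-tN)|_S=H|_S$ is ample. In case i) of Lemma~\ref{lem:contractions}, the movable class $mA-N$ would be negative on curves that cover a divisor. So we are in case ii). In particular, $L=\Pic(Y_0)$ and $M$ is trivial.

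Let $D\subset Y$ be a prime divisor that does not dominate $Y_0$. Since $f$ is elementary, $jD=f^*B$ for some $j>0$ and some divisor $B$ on $Y_0$. Restricting to $S$, we see that $B$ is divisible by $j$. Hence $\Cl(Y)=f^*L\oplus\bbZ\varphi$, where $\varphi=A+f^*K_{Y_0}$ generates the kernel of the restriction to $S$. If $f^*x+b\varphi$ is effective, then restriction to $S$ and to the generic fibre shows that $x$ is effective and $b\ge0$. In particular, $D_0$ is a positive multiple of $\varphi$. Thus $\Eff(Y)=f^*\Eff(S)+\bbR_{\ge0}\varphi$.

The Galois group preserves $\bbZ\varphi$ and $\Eff(Y)$. So it fixes $\varphi$ and permutes the other extremal rays, which span $f^*L_\bbR$.
\end{proof}

\section{The formula}

Let $S$, $L$, $G$ and $\Xi\subseteq\Phi$ be attached to $X$ as in Section~\ref{sec:varieties}. Let $W'_G$ be the centralizer of $G$ in the Weyl group $W'$ of the $(-2)$-curves on $S$. It is trivial if $X$ is terminal.

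\begin{theorem}[The value of $\alpha(X)$]\label{thm:main}
Let $X$ be a del Pezzo variety of dimension $n\ge2$ and degree $d$, with canonical singularities, over a field of characteristic zero. Then
\begin{equation}\label{eq:main}
\alpha(X)=\frac1{(n-1)^\varrho\,(\varrho-1)!\;\#W'_G}\ \sum_Z a(L_Z,\Phi\cap L_Z),
\end{equation}
with $a$ as in \eqref{eq:a}. Here, $Z$ runs through the skew sets in $L$, including the empty one, such that $\sum_{e\in Z}e\in\Phi^\perp$ and $Z\cap\Xi^\perp=\emptyset$. We have $\varrho=10-d-\rk\Phi$ if there is no deep divisor, and $\varrho=11-d-\rk\Phi$ otherwise.
\end{theorem}

\noindent
The sum depends only on the pair $\Xi\subseteq\Phi$, up to the action of $W$. If $n=2$ or if there is a deep divisor, then $\Xi=\emptyset$ and only $Z=\emptyset$ occurs. In the proof, the division by a Weyl group follows \cite{DJT}. The last step is an equivariant form of the computation of the volume of a Zariski chamber by Bauer and Schmitz \cite[Theorem~2]{BS}.

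\begin{proof}
If $n=2$, or in the situation of Proposition~\ref{prop:eff}, we have $P=L^G$ and $\Lambda=U\cap\cF$. In the situation of Proposition~\ref{prop:deep}, they acquire factors $\bbZ$ and $\bbR_{\ge0}$, and the additional variable contributes $\int_0^\infty\exp(-t)\,dt=1$ to the integral of $\exp(-\langle y,A\rangle)$. This gives the value of $\varrho$. As $-K_{X'}=(n-1)A$, it also gives
\begin{equation}\label{eq:integral}
(n-1)^\varrho(\varrho-1)!\,\alpha(X)=\int_{(U\cap\cF)^\vee}\exp(-A\cdot y)\,dy,
\end{equation}
where the dual cone is taken in $U$.

We first enlarge the list of generators of $\cF$. For $x\in V$, let $x^+$ be the unique point of $W'x\cap\cC'$. As $M$ permutes the $(-2)$-curves, $x^+$ lies in $V$. The difference $x-x^+$ is a non-negative combination of $(-2)$-curves, and by invariance also of their $M$-orbit sums. If $x\in\cN$, or if $x$ is a $(-1)$-class, then $x^+$ is nef on $S$ or a $(-1)$-curve, by \ref{weak}. So $\cF$ is generated by $V\cap\cN$, all $(-1)$-classes in $V$, and the $M$-orbit sums of $(-2)$-curves.

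Averaging over $G$ shows that $y\in U$ is non-negative on $U\cap\cF$ if and only if it is so on $\cF$. Averaging over $M$ shows that it is non-negative on $V\cap\cN$ if and only if $y\in\cE$. Therefore
\[
(U\cap\cF)^\vee=\cM\cap\cC',\qquad
\cM=\{y\in U\cap\cE\mid y\cdot e\ge0\text{ for all $(-1)$-classes }e\in V\}.
\]

Next, $U$ contains an ample class of $S$, so it is not contained in a reflection hyperplane of $W'$. For $y\in U$ outside these hyperplanes, there is a unique $w\in W'$ with $wy\in\cC'$. For $g\in G$, the element $gwg^{-1}$ has the same property, whence $w\in W'_G$. The group $W'_G$ preserves $L^G$, $V$, $\cE$ and $A$, and thus also $\cM$ and the measure. Hence the integral in \eqref{eq:integral} is $1/\#W'_G$ times the integral over $\cM$.

By \ref{skew}, $\cM$ is the disjoint union of the sets
\[
\cM_Z=(U\cap\cN\cap Z^\perp)+\sum_O\bbR_{>0}\,z_O .
\]
Here, $Z$ runs through the $G$-stable skew sets disjoint from $V$, $O$ runs through the $G$-orbits in $Z$, and $z_O=\sum_{e\in O}e$. A skew set is determined by its sum, so these are the sets $Z$ in the statement. We have an orthogonal decomposition $L^G=L_Z^G\oplus\bigoplus_O\bbZ z_O$. It shows that the roots of $L_Z$ orthogonal to $L_Z^G$ are those in $\Phi\cap L_Z$. The dual lattice of $\bbZ z_O$ is generated by $z_O/\#O$, whose intersection number with $A$ is $1$. So each orbit contributes a factor $1$ to the integral over $\cM_Z$. On $L_Z$, intersection with $A$ agrees with intersection with $A+\sum_{e\in Z}e$. The remaining factor is therefore $a(L_Z,\Phi\cap L_Z)$, by Theorem~\ref{thm:lattice}.
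\end{proof}

\section{Results}

To evaluate \eqref{eq:a}, we use the classification of parabolic subsystems and the orders of their normalizers from \cite{Ho}. Among the systems considered below, two of the same type are conjugate, with five exceptions: $3\rA_1$, $\rA_3+\rA_1$ and $\rA_5$ for $d=2$, $\rA_3$ for $d=4$, and $\rA_1$ for $d=6$. Each of these types has two classes. We put a star on the one for which $J$ contains all $i\in I$ with odd $m_i$. Since $x^2\equiv A\cdot x\pmod 2$, this means that $L\cap\Phi^\perp$ is an even lattice.

\begin{theorem}[Surfaces of degrees $2$ and $1$]\label{thm:lowdegree}
Let $S$ be a smooth del Pezzo surface of degree $d\le2$ with $S(k)\neq\emptyset$. Then $\alpha(S)$ is found in a row of Table~\ref{tab:surfaces} for which $\rk\Phi=10-d-\rk\Pic(S)$ and $\det(\Phi)$ is the absolute value of the discriminant of $\Pic(S)$. For given $d$, there are at most two such rows. If there are two, then the upper one applies if and only if $S$ has a $k$-rational $(-1)$-curve.
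\end{theorem}

\begin{proof}
For $d\le2$, we have $\prod_{i\in I}m_i=17280$. So \eqref{eq:surface} reads
\[
\alpha(S)=\frac{\nu(\Phi)\det(\Phi)\,\sigma(\Phi)}{17280\,(\varrho-1)!},\qquad\sigma(\Phi)=\sum_{J\sim\Phi}\prod_{j\in J}m_j.
\]
The numbers $\sigma$ are read off the diagram. For instance, for $d=1$ and $\Phi=\rA_2$, the seven edges give $\sigma=8+24+18+30+20+12+6=118$. This yields the table. The rank and determinant of $\Phi$ are given by Theorem~\ref{thm:lattice}.

They distinguish all rows except for four pairs. For $d=2$, these are the three starred systems and their unstarred partners. An even lattice contains no $(-1)$-class, while the unstarred systems are represented by subsets of $\{0,\dots,5\}$ and are then orthogonal to $e_7$. For $d=1$, the pair is $\rA_5+\rA_1$, $\rD_4+\rA_2$. The former is represented by $\{0,1,3,4,5,6\}$, which is orthogonal to $e_8$. The $(-1)$-classes are the $A+\beta$ with $\beta\in R$, so it remains to see that no root is orthogonal to $\rD_4+\rA_2$. The roots of $\rE_8$ orthogonal to $\rD_4$ form another $\rD_4$, and no root of $\rD_4$ is orthogonal to a subsystem $\rA_2$.
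\end{proof}

\begin{table}[p]
\small
\[
\begin{array}{|l|r||r|r|c||r|r|c|}
\hline
&&\multicolumn{3}{c||}{d=2}&\multicolumn{3}{c|}{d=1}\\
\Phi&\det&\nu&\sigma&\alpha&\nu&\sigma&\alpha\\\hline\hline
\emptyset&1&2903040&1&1/30&696729600&1&1\\\hline
\rA_1&2&23040&27&1/10&2903040&29&29/15\\\hline
\rA_2&3&1440&112&7/30&103680&118&59/20\\
2\rA_1&4&768&195&13/45&46080&243&18/5\\\hline
\rA_3&4&96&510&17/36&3840&534&178/45\\
\rA_2+\rA_1&6&48&960&2/3&1440&1280&16/3\\
3\rA_1&8&96&390&13/18&2304&705&94/15\\
(3\rA_1)^*&8&1152&45&1&&&\\\hline
\rD_4&4&48&360&2/3&1152&360&4\\
\rA_4&5&12&1584&11/12&240&1704&355/72\\
\rA_3+\rA_1&8&8&1980&11/9&96&3690&41/6\\
(\rA_3+\rA_1)^*&8&48&450&5/3&&&\\
2\rA_2&9&24&760&19/12&288&1240&31/4\\
\rA_2+2\rA_1&12&8&1560&13/9&96&3090&103/12\\
4\rA_1&16&48&270&2&384&690&92/9\\\hline
\rD_5&4&4&2160&1&48&2160&4\\
\rA_5&6&4&2400&5/3&24&4200&35/6\\
\rA_5^*&6&12&1080&9/4&&&\\
\rD_4+\rA_1&8&8&1080&2&48&1800&20/3\\
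\rA_4+\rA_1&10&2&3168&11/6&12&6696&31/4\\
\rA_3+\rA_2&12&4&1920&8/3&16&5100&85/9\\
\rA_3+2\rA_1&16&4&1620&3&16&4140&92/9\\
2\rA_2+\rA_1&18&4&1200&5/2&24&2480&31/3\\
\rA_2+3\rA_1&24&12&360&3&24&2340&13\\\hline
\rE_6&3&2&2880&1&12&2880&3\\
\rD_6&4&2&4320&2&8&4320&4\\
\rA_6&7&2&2880&7/3&4&7920&77/12\\
\rD_5+\rA_1&8&2&2160&2&4&6480&6\\
\rA_5+\rA_1&12&2&2160&3&4&5520&23/3\\
\rD_4+\rA_2&12&&&&12&2160&9\\
\rA_4+\rA_2&15&2&1728&3&4&4992&26/3\\
2\rA_3&16&&&&8&2880&32/3\\
\rA_4+2\rA_1&20&&&&4&4752&11\\
\rA_3+\rA_2+\rA_1&24&2&1440&4&4&3960&11\\
2\rA_2+2\rA_1&36&&&&8&1680&14\\\hline
\rE_7&2&1&8640&1&2&8640&2\\
\rD_7&4&&&&2&8640&4\\
\rE_6+\rA_1&6&&&&2&5760&4\\
\rA_7&8&&&&2&5760&16/3\\
\rD_5+\rA_2&12&&&&2&4320&6\\
\rA_6+\rA_1&14&&&&2&4320&7\\
\rA_4+\rA_3&20&&&&2&3456&8\\
\rA_4+\rA_2+\rA_1&30&&&&2&2880&10\\\hline
\rE_8&1&&&&1&17280&1\\\hline
\end{array}
\]
\caption{Smooth del Pezzo surfaces of degrees $2$ and $1$, grouped by the rank of $\Phi$}\label{tab:surfaces}
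\end{table}

\noindent
We turn to higher dimension. Call $X$ \emph{split} if $\Gal(\kbar/k)$ acts trivially on $\Cl(X'_\kbar)$, so that $\Phi=\Xi$. If $X$ is terminal and $n\ge3$, then $\Xi$ is non-empty and irreducible \cite[Theorem~1.9]{KP}. So the next theorem includes all split terminal del Pezzo varieties of dimension at least three.

\begin{theorem}[Split del Pezzo varieties]\label{thm:split}
Let $X$ be a split del Pezzo variety such that $\Xi$ is irreducible of rank $m\ge1$. Then $\varrho=10-d-m$ and
\[
\alpha(X)=\frac{c(d,\Xi)}{(n-1)^\varrho\,(\varrho-1)!\;\#W'_G},
\]
with $c(d,\Xi)$ as in Table~\ref{tab:split}.
\end{theorem}

\begin{table}[ht]
\footnotesize
\[
\setlength\arraycolsep{3.5pt}
\begin{array}{|c||c|c|c|c|c|c|c||c|c|c|c||c|c|c|}
\hline
d&\rA_1&\rA_2&\rA_3&\rA_4&\rA_5&\rA_6&\rA_7&\rD_4&\rD_5&\rD_6&\rD_7&\rE_6&\rE_7&\rE_8\\\hline\hline
1&10080&2160&480&120&36&14&6&96&24&8&4&6&2&1\\
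2&80&30&12&6&4,\ 6^*&3&&4&2&2&&1&1&\\
3&5&3&2&2&2&&&1&1&&&1&&\\
4&1&1&1,\ 2^*&1&&&&1&1&&&&&\\
5&1/2&1&1&1&&&&&&&&&&\\
6&1/2,\ 1^*&1&&&&&&&&&&&&\\
7&1/2&&&&&&&&&&&&&\\
8&1/2&&&&&&&&&&&&&\\\hline
\end{array}
\]
\caption{The numbers $c(d,\Xi)$; starred values belong to starred systems}\label{tab:split}
\end{table}

\begin{proof}
There is no deep divisor, since $M$ is non-trivial. Let $Z\ne\emptyset$ occur in \eqref{eq:main}. Then $W(\Xi)$ permutes $Z$ without a common fixed point. If the reflection in $\xi\in\Xi$ takes $e\in Z$ to $e'\neq e$, then $\xi=\pm(e-e')$. So every root of $\Xi$ is either such a difference or orthogonal to $Z$. By irreducibility, $\Xi$ is the set of all differences of distinct elements of $Z$. In particular, $\Xi$ has type $\rA_m$ and $\#Z=m+1$.

As $W$ is the full isometry group of $(L,A)$, it acts transitively on the skew sets for which $L_Z$ is isomorphic to a given del Pezzo lattice $L_0$. The stabilizer is $W_0\times\Sym(Z)$, where $W_0$ is the Weyl group of $L_0$. Hence, if $L_0$ occurs for $\Xi$, it does so for $\nu(\Xi)/\#W_0$ sets $Z$. Together they contribute $\nu(\Xi)/\prod_{i\in I_0}m_i$, where $I_0$ is the index set of $L_0$.

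Every del Pezzo lattice $L_0$ of degree $d+m+1$ arises from some skew set. The corresponding system of differences has orthogonal lattice $L_0\oplus\langle-m-1\rangle$. Thus, where $\rA_m$ has two classes, the even lattice $L_0$ belongs to the starred class and the odd one to the other. For all other $\rA_m$, each $L_0$ of degree $d+m+1$ occurs. The table lists the resulting values of
\[
c(d,\Xi)=a(L,\Xi)+\nu(\Xi)\sum_{L_0}\prod_{i\in I_0}\frac1{m_i},
\]
where the sum is empty for the types $\rD$ and $\rE$.
\end{proof}

\begin{example}
Let $X$ be any $k$-form of the Segre cubic threefold in $\bP^4$. It is terminal, and its geometric class group has rank $6$. So we may take $\Xi=\{\pm(2h-e_1-\dots-e_6)\}$, whose stabilizer in $W$ is $W(\Xi)\times\mathrm S_6$. Let $\lambda$ be the partition of $6$ given by the orbits of the image of $G$ in $\mathrm S_6$. Then $\varrho$ is the number of parts of $\lambda$. The system $\Phi$ consists of the roots in the real span of $\Xi$ and the $e_i-e_j$ with $i,j$ in one orbit. The non-empty sets $Z$ in \eqref{eq:main} are the pairs $\{e_i,\,2h-\sum_{j\ne i}e_j\}$ for the fixed indices $i$.

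For $\lambda=[5,1]$, say, $\Phi=\rA_4+\rA_1$, and the sum in \eqref{eq:main} is $\frac32+1$. In the same way, one obtains all values:
\[
\renewcommand\arraystretch{1.3}
\setlength\arraycolsep{3pt}
\begin{array}{|c||c|c|c|c|c|c|c|c|c|c|c|}
\hline
\lambda&6&5,1&4,2&3^2&4,1^2&3,2,1&2^3&3,1^3&2^2,1^2&2,1^4&1^6\\\hline
\alpha(X)&\frac12&\frac58&\frac14&\frac12&\frac3{16}&\frac5{32}&\frac1{16}&\frac7{192}&\frac1{32}&\frac1{192}&\frac1{1536}\\\hline
\end{array}
\]
\end{example}

\begin{remarks}
a) For each Picard rank, the values of $\alpha$ in Table~\ref{tab:surfaces} agree, with multiplicities, with those computed in \cite[Table~4]{DEJ}. That table does not attach them to Galois actions.

b) The chordal cubic fourfold is singular along the Veronese surface. Its crepant resolution is a $\bP^2$-bundle over $\bP^2$, and $L^M$ is spanned by $h$ and $A$. This lattice has discriminant $-6$, so $\Phi=\Xi=\rA_5$. The four disjoint $(-2)$-curves on $S$ are permuted transitively, so $\#W'_G=2$. Theorem~\ref{thm:split} gives $\alpha=2/(3^2\cdot2)=1/9$, the value found in \cite{De2}.
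\end{remarks}

\end{document}
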